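\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}

\begin{document}

\title[A plane wave criterion for $L^p$ compactness]{A plane wave criterion for $L^p$ compactness of vector fields, with an application to variational convergence for arbitrary nonlocal kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which interaction kernels make the nonlocal strain energy of peridynamics locally compact in $L^p$. The kernel may be a singular measure and may vary along a sequence. In two dimensions we give a necessary and sufficient condition for every $1<p<\infty$: the energy of plane waves (for $p>2$, of their random superpositions) must tend to infinity with the frequency. This follows from an inequality, with a constant depending only on $p$, which says that no oscillating vector field is much cheaper than such waves. In higher dimensions the condition is still necessary, and it is sufficient if it holds after the bonds nearly orthogonal to the polarization of the wave are discarded. We deduce a Poincar\'e--Korn inequality and the convergence of minimizers.
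\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
In bond-based peridynamics \cite{Sil}, a small displacement stores energy only by stretching the bonds between material points. Let $d\ge2$ and $1<p<\infty$, and write
\[
\delta_hu=u(\cdot+h)-u,\qquad \theta_h=h/|h|.
\]
A \emph{kernel} is a nonnegative Borel measure $\nu$ on $\R^d\setminus\{0\}$ with $m(\nu):=\int\min(1,|h|^p)\,d\nu<\infty$. For an open set $\Omega$ and $u\in L^p(\Omega;\R^d)$ put
\[
\cE_\nu(u;\Omega)=\int\!\!\int_{\Omega\cap(\Omega-h)}|\theta_h\cdot\delta_hu(x)|^p\,dx\,\nu(dh),\qquad \cE_\nu(u)=\cE_\nu(u;\R^d).
\]
For $\nu=\rho(h)|h|^{-p}dh$ this is the $p$-th power of the seminorm of the space $\mathcal S_{\rho,p}(\Omega)$ studied by Du, Mengesha and Tian \cite{DMT}. They proved compactness in $L^p(\Omega)$, and convergence of minimizers, for radial kernels under monotonicity and growth assumptions. They also proved local compactness for certain kernels on cones and for nonintegrable radial kernels. Their paper closes by asking for the minimal conditions on the kernel that imply compactness.

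We take up the local form of this question for sequences of arbitrary kernels. Singular measures cannot be avoided here. Lattice discretizations and fibered materials produce them, and every measure can be approximated by functions.

An obvious obstruction to compactness is a rapidly oscillating wave $a\cos(\xi\cdot x)$ of bounded energy. For $\eta\ge0$, $a\in\Sp$ and $\xi\in\R^d$ let
\[
e^\eta_{a,\xi}(h)=(|a\cdot\theta_h|-\eta)_+\,|e^{i\xi\cdot h}-1|,
\]
and define
\begin{equation}\label{Lambda}
\Lambda^\eta_\nu(R)=\inf\int\Big(\sum_j\beta_j\,e^\eta_{a_j,\xi_j}(h)^2\Big)^{p/2}\nu(dh).
\end{equation}
The infimum is over finite families with $\beta_j\ge0$, $\sum\beta_j=1$, $a_j\in\Sp$ and $|\xi_j|\ge R$. For $p\le2$, concavity shows that single waves suffice:
\[
\Lambda^\eta_\nu(R)=\inf_{|a|=1,\ |\xi|\ge R}\int e^\eta_{a,\xi}(h)^p\,\nu(dh).
\]
Thus $\Lambda^0_\nu(R)$ measures the least energy per unit volume of waves of frequency at least $R$. Taking $\eta>0$ discards the bonds nearly orthogonal to the polarization $a$. The \emph{plane wave condition} for a sequence of kernels is
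\begin{equation}\tag{$W_\eta$}
\lim_{R\to\infty}\ \liminf_{n\to\infty}\ \Lambda^\eta_{\nu_n}(R)=\infty .
\end{equation}
We call $\eta$ \emph{admissible} if $\eta>0$, or if $\eta=0$ and either $d=2$ or $p=2$.

We begin with the variational consequence. Let $\Omega$ be a bounded Lipschitz domain, let $L^p_\Omega$ consist of the fields in $L^p(\R^d;\R^d)$ that vanish outside $\Omega$, and let $f\in L^{p'}(\Omega;\R^d)$. Assume that the $\nu_n$ are supported in $\{|h|\le r_0\}$. Assume also that the images $\gamma_n$ of $|h|^p\nu_n$ under $h\mapsto(|h|,\theta_h)$ converge weakly to a finite measure $\gamma$ on $[0,r_0]\times\Sp$. If $\sup_n m(\nu_n)<\infty$, this holds along a subsequence. Set
\[
q_u(r,\theta)=r^{-p}\|\theta\cdot\delta_{r\theta}u\|_p^p\quad(r>0),\qquad q_u(0,\theta)=\|\partial_\theta(\theta\cdot u)\|_p^p\in[0,\infty],
\]
\[
E_n(u)=\cE_{\nu_n}(u)-\int_\Omega f\cdot u\,dx,\qquad E_\infty(u)=\int q_u\,d\gamma-\int_\Omega f\cdot u\,dx .
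\]

\begin{theorem}\label{thm-var}
The functionals $E_n$ $\Gamma$-converge to $E_\infty$ in the strong topology of $L^p_\Omega$. Suppose that $(W_\eta)$ holds for an admissible $\eta$. Then every sequence in $L^p_\Omega$ with $\sup_nE_n(u_n)<\infty$ is precompact. Moreover $E_n$ has a minimizer for large $n$, and every limit point of minimizers minimizes $E_\infty$. If $(W_0)$ fails, some sequence with $\sup_nE_n(u_n)<\infty$ is not precompact. In particular, for $d=2$, equicoercivity is equivalent to $(W_0)$.
\end{theorem}

\subsection{Other main results}
\subsubsection{A plane wave inequality}
Fix a real even Schwartz function $\phi$ such that $0\le\hat\phi\le1$, $\hat\phi=1$ on $B_2$ and $\hat\phi=0$ outside $B_3$. Let $\phi_R=R^d\phi(R\,\cdot)$. The core of the paper is the following estimate.

\begin{theorem}\label{thm-ineq}
Let $\eta$ be admissible. There is $C=C(p,d,\eta)$ such that, for every kernel $\nu$, every $R>0$ and every $u\in L^p(\R^d;\R^d)$,
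\[
\Lambda^\eta_\nu(R)\,\|u-\phi_R*u\|_p^p\le C\,\cE_\nu(u).
\]
\end{theorem}

In the plane, then, the inequality holds with $\eta=0$ and with one constant for all kernels.

\subsubsection{Compactness criteria for a sequence of kernels}

\begin{theorem}\label{thm-comp}
Let $\Omega\subset\R^d$ be open and nonempty, and let $\sup_nm(\nu_n)<\infty$. Consider the following statements.
\begin{itemize}
\item[(a)] Every sequence with $\sup_n\big(\|u_n\|_{L^p(\Omega)}+\cE_{\nu_n}(u_n;\Omega)\big)<\infty$ is precompact in $L^p_{loc}(\Omega;\R^d)$.
\item[(b)] Every such sequence is precompact in $L^1_{loc}(\Omega;\R^d)$.
\item[(c)] Condition $(W_0)$ holds.
\end{itemize}
If $d=2$ or $p=2$, they are equivalent. For every $d$ and $p$,
\[
(W_\eta)\text{ for some }\eta>0\ \Longrightarrow\ \mathrm{(a)}\ \Longrightarrow\ \mathrm{(b)}\ \Longrightarrow\ \mathrm{(c)},
\]
and \textup{(b)} is equivalent to \textup{(c)} whenever $p\ge2$.
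\end{theorem}

\begin{corollary}[Poincar\'e--Korn inequality]\label{cor-PK}
Let $\eta$ be admissible. If $u\in L^p(\R^d;\R^d)$ vanishes outside a set of diameter $D$, then
\[
\Lambda^\eta_\nu(1/D)\,\|u\|_p^p\le C(p,d,\eta)\,\cE_\nu(u).
\]
Under $(W_\eta)$ we have $\liminf_n\Lambda^\eta_{\nu_n}(1/D)>0$ for every $D>0$.
\end{corollary}

The characterization is complete in the plane. For $d\ge3$ and $p\ne2$ we do not know whether $(W_0)$ alone implies (a). We do not treat $p=1$, or compactness up to a free boundary.

Compactness for sequences of radial kernels goes back to Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Pon} for scalar functions, and to \cite{Men,MD} for vector fields. For scalar functions and a fixed density, nonintegrability suffices for local compactness; see Jarohs and Weth \cite{JW} and Foghem \cite{Fog}. Sharp conditions for the limit formula of \cite{BBM} were found in \cite{DDP,GS}, and Gennaioli and Stefani \cite{GS} give sufficient conditions for scalar compactness with nonradial kernels. The form of $E_\infty$ is the vector version of the limit in those papers. Recent nonlocal Korn and rigidity inequalities \cite{MS,Sco,HM} concern fractional or radial kernels. They do not give our results, since a kernel satisfying $(W_0)$ need not control the full difference $\delta_hu$. The case $p=2$ of Theorem \ref{thm-ineq} is just Plancherel's theorem.

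For $p\neq2$ the difficulty is that projected differences are not compatible with truncation or with a maximum principle. In addition, the bonds that detect a given frequency may be almost parallel, and their common direction may depend on the frequency. In the plane we order the bonds by slope. The exact identity \eqref{key-id} then recovers $u$ from the bond stretches through two monotone families of Markov operators, which can be estimated by martingale methods. The dilation we use is that of Rota and Stein \cite{Ste}, and Lemma \ref{lem-L1} follows Garsia's proof of Fefferman's inequality \cite{Gar}. In higher dimensions we also use the multiplier theorem of Ba\~nuelos and Bogdan \cite{BB}.

Theorem \ref{thm-var} is derived from the other results in Section \ref{sec-var}. Theorem \ref{thm-ineq} is proved in Section \ref{sec-ineq}, and Theorem \ref{thm-comp} and Corollary \ref{cor-PK} in Section \ref{sec-comp}. Examples and open questions are in Section \ref{sec-disc}.

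\section{Proof of the variational convergence}\label{sec-var}

Note that $\cE_{\nu_n}(u)=\int q_u\,d\gamma_n$ and $\sup_nm(\nu_n)<\infty$. For $u\in C_c^\infty$ the function $q_u$ is continuous on $[0,r_0]\times\Sp$, and it depends continuously, in the uniform norm, on $u\in W^{1,p}$. If $\varrho_\epsilon$ is a standard mollifier and $u\in L^p$, then $q_{u*\varrho_\epsilon}\le q_u$ and $q_{u*\varrho_\epsilon}\to q_u$ pointwise.

\emph{Lower bound.} Let $u_n\to u$ in $L^p_\Omega$. Then $u_n*\varrho_\epsilon\to u*\varrho_\epsilon$ in $W^{1,p}$, so
\[
\liminf_n\cE_{\nu_n}(u_n)\ge\lim_n\int q_{u_n*\varrho_\epsilon}\,d\gamma_n=\int q_{u*\varrho_\epsilon}\,d\gamma .
\]
Let $\epsilon\to0$ and apply Fatou's lemma.

\emph{Recovery sequence.} For $u\in C_c^\infty(\Omega;\R^d)$ the constant sequence works. It remains to approximate a field $u\in L^p_\Omega$ with $[u]:=(\int q_u\,d\gamma)^{1/p}<\infty$ by such fields, in the norm $\|\cdot\|_p+[\,\cdot\,]$. Multiplication by a smooth cutoff is bounded in this norm. Translations and mollifications converge in it, by dominated convergence. So we may split $u$ by a partition of unity, translate each boundary piece into $\Omega$, and mollify. A diagonal argument gives the recovery sequence.

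\emph{Minimizers.} Assume $(W_\eta)$. Corollary \ref{cor-PK} gives $\|u\|_p^p\le C\cE_{\nu_n}(u)$ on $L^p_\Omega$ for large $n$. Hence the convex lower semicontinuous functional $E_n$ has a minimizer. Also, $\sup_nE_n(u_n)<\infty$ implies that $\|u_n\|_p$ and $\cE_{\nu_n}(u_n)$ are bounded for large $n$. Theorem \ref{thm-comp}, applied on $\R^d$, shows that $(u_n)$ is precompact. This applies to minimizers because $E_n(0)=0$, and $\Gamma$-convergence identifies their limit points. If $(W_0)$ fails, the required noncompact sequence is constructed in Section \ref{sec-nec}. \qed

\section{The plane wave inequality}\label{sec-ineq}

Put $s=\min(p,2)$ and $s'=s/(s-1)$. We identify a symbol $m(\xi)$ with its Fourier multiplier operator. In Sections \ref{sec-lem}--\ref{sec-high} we work with functions in $L^2\cap L^p$ and with finitely many nonzero vectors $h_k$, and we write
\[
\delta_k=\delta_{h_k},\qquad \psi_k(\xi)=|e^{i\xi\cdot h_k}-1|^s .
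\]
No constant depends on these vectors or on their number. We use without comment that $L^r$ bounds pass to bounded pointwise limits of symbols, by Plancherel's theorem and Fatou's lemma.

\subsection{A few technical lemmas}\label{sec-lem}
A \emph{L\'evy symbol} is a finite nonnegative combination of functions $|e^{i\xi\cdot h}-1|^\beta$ with $0<\beta\le2$. The binomial series for $(1-\cos t)^{\beta/2}$ shows that it has the form $\int(1-\cos\xi\cdot z)\,V(dz)$, with $V\ge0$ finite and symmetric. Therefore, if $X$ is a L\'evy symbol, $e^{-X}$ is convolution with a symmetric probability measure.

A \emph{chain} is a sequence $0=X_0,X_1,\dots,X_N$ whose increments are L\'evy symbols. Its \emph{differences} are
\[
\pi_i=e^{-X_i}-e^{-X_{i+1}}\quad(i<N),\qquad\pi_N=e^{-X_N}.
\]
They are nonnegative and sum to $1$. Let $Z_1,\dots,Z_N$ be independent random vectors with characteristic functions $e^{-(X_i-X_{i-1})/2}$, and define
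\[
Jf(x)=f(x+Z_1+\dots+Z_N).
\]
Norms of random functions are taken with respect to $dx\times\mathbb P$. Then $J$ is an isometry on every $L^r$, and $J^*$ is a positive contraction. Let $\E_i$ integrate out $Z_1,\dots,Z_i$, and let $d_i=\E_i-\E_{i+1}$ for $i<N$ and $d_N=\E_N$. The $d_i$ are martingale differences in reversed order, and
\[
J^*\E_iJ=e^{-X_i},\qquad J^*d_iJ=\pi_i .
\]

For two or three chains we use independent families of random vectors, and $J$ translates by the sum of all of them. For a multi-index $\alpha$, let $\pi_\alpha$, $\E_\alpha$, $d_\alpha$ be the corresponding products. Again $J^*d_\alpha J=\pi_\alpha$. The inequalities of Doob and Burkholder (see \cite{HNVW}), applied in one index at a time, give for $1<r<\infty$
\begin{equation}\label{DB}
\big\|\sup_\alpha|\E_\alpha F|\big\|_r\le C_r\|F\|_r,\qquad
C_r^{-1}\|F\|_r\le\Big\|\Big(\sum_\alpha|d_\alpha F|^2\Big)^{1/2}\Big\|_r\le C_r\|F\|_r .
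\end{equation}
Consequently, for numbers $m_\alpha$,
\begin{equation}\label{cons}
\big\|\sup_i|e^{-X_i}f|\big\|_r\le C_r\|f\|_r,\qquad
\Big\|\sum_\alpha m_\alpha\pi_\alpha f\Big\|_r\le C_r\max_\alpha|m_\alpha|\,\|f\|_r .
\end{equation}

\begin{lemma}\label{lem-L1}
For at most three chains, and $F_\alpha=\E_\alpha F_\alpha$,
\[
\Big\|\sum_\alpha d_\alpha F_\alpha\Big\|_1\le C\,\Big\|\Big(\sum_\alpha|F_\alpha|^2\Big)^{1/2}\Big\|_1 .
\]
\end{lemma}

\begin{proof}
It suffices to prove this for one chain and Hilbert space valued $F_i$, since that case can be iterated. Fix $x$. Let $S_i=(\sum_{l\ge i}|F_l|^2)^{1/2}$ and $S_{N+1}=0$, so that $S_i=\E_iS_i$. For $|G|\le1$,
\[
\Big|\E\sum_i\langle F_i,d_iG\rangle\Big|^2\le\E\sum_i\frac{|F_i|^2}{S_i}\ \cdot\ \E\sum_iS_i|d_iG|^2 .
\]
The first factor is at most $2\E S_0$. The second equals
\[
\sum_l\E\Big[(S_l-S_{l+1})\,\E_l\sum_{i\le l}|d_iG|^2\Big],
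\]
which is at most $5\E S_0$, because $\E_l\sum_{i<l}|d_iG|^2\le1$ and $|d_lG|\le2$. Take the supremum over $G$ and integrate in $x$.
\end{proof}

\begin{lemma}\label{lem-small}
Let $1<p<2$. For each $k$, let $\pi_{k\alpha}$ be the products of the differences of three chains, which may depend on $k$. Let $m_{k\alpha}\ge0$ be numbers such that
\begin{equation}\label{symb}
\sum_{k,\alpha}m_{k\alpha}^{p'}\,\pi_{k\alpha}(\xi)\le1\qquad\text{for all }\xi .
\end{equation}
Then
\[
\Big\|\sum_{k,\alpha}m_{k\alpha}\pi_{k\alpha}b_k\Big\|_p^p\le C_p\sum_k\|b_k\|_p^p .
\]
\end{lemma}

\begin{proof}
Let $J_k$ be the isometry of the $k$-th triple of chains. Put
\[
B_{k\alpha}=d_\alpha J_kb_k,\qquad S_k=\Big(\sum_\alpha|B_{k\alpha}|^2\Big)^{1/2},\qquad H_k=S_k+\epsilon g,
\]
where $g\in L^p(\R^d)$ is a fixed positive function. Define
\[
U_{k\alpha}=\big(\E_\alpha H_k^{p-2}\big)^{1/(p-2)} .
\]
By Jensen's inequality, $0<U_{k\alpha}\le\E_\alpha H_k$. For $0\le\operatorname{Re}z\le\frac12$ consider the analytic family
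\[
\Phi(z)=\sum_kJ_k^*\sum_{\alpha:\,m_{k\alpha}>0}m_{k\alpha}^{p'z}\,d_\alpha\big(B_{k\alpha}U_{k\alpha}^{\,p(1-z)-1}\big).
\]
The function to be estimated is $\Phi(1/p')$. Let $H=\sum_k\|H_k\|_p^p$.

If $\operatorname{Re}z=0$, Lemma \ref{lem-L1}, H\"older's inequality and \eqref{DB} give
\[
\|\Phi(z)\|_1\le C\sum_k\Big\|S_k\,\big(\sup_\alpha\E_\alpha H_k\big)^{p-1}\Big\|_1\le CH .
\]
If $\operatorname{Re}z=\frac12$, we use that $B_{k\alpha}=\E_\alpha B_{k\alpha}$, which gives
\[
\sum_\alpha\|B_{k\alpha}U_{k\alpha}^{p/2-1}\|_2^2=\|S_k^2H_k^{p-2}\|_1\le\|H_k\|_p^p .
\]
For $f\in L^2$ we have $\|d_\alpha J_kf\|_2^2=\langle\pi_{k\alpha}f,f\rangle$. By the Cauchy--Schwarz inequality and \eqref{symb},
\[
|\langle\Phi(z),f\rangle|\le H^{1/2}\Big(\sum_{k,\alpha}m_{k\alpha}^{p'}\langle\pi_{k\alpha}f,f\rangle\Big)^{1/2}\le H^{1/2}\|f\|_2 .
\]
The family $\Phi$ is bounded in $L^1+L^2$, so the three lines theorem gives $\|\Phi(1/p')\|_p\le CH^{1/p}$. Let $\epsilon\to0$ and use $\|S_k\|_p\le C\|b_k\|_p$.
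\end{proof}

For $p\ge2$ we use a weighted estimate instead.

\begin{lemma}\label{lem-weight}
Let $L=\sum_k\mu_k\delta_k^*\delta_k$ with $\mu_k\ge0$, let $P_t=e^{-tL}$, and let $0<\vartheta<1$. For real $b_k\in L^2$ and $W\ge0$,
\[
\int\Big|P_1\sum_k\mu_k^{1/2}\delta_k^*b_k\Big|^2W^\vartheta\,dx
\le C_\vartheta\sum_k\int|b_k|^2\Big((P_1W)^\vartheta+(P_1W)^\vartheta(\cdot+h_k)\Big)dx .
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $W$ is bounded above and below by positive constants. For $0\le t\le1$ put
\[
v=tP_t\sum_k\mu_k^{1/2}\delta_k^*b_k,\qquad w=P_{1-t}W,\qquad G=w^\vartheta .
\]
Then $\partial_tv=-Lv+\sum_k\mu_k^{1/2}\delta_k^*P_tb_k$ and $\partial_tw=Lw$. Hence
\[
\frac d{dt}\int v^2G=\sum_k\int\Big(-\mu_k\mathcal D_k+2\mu_k^{1/2}\,P_tb_k\;\delta_k(vG)\Big),
\]
where $\mathcal D_k=2\,\delta_kv\,\delta_k(vG)-\vartheta\,\delta_kw\,\delta_k(v^2w^{\vartheta-1})$. Let a tilde denote evaluation at $x+h_k$. Expanding gives
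\[
\mathcal D_k=(\tilde v-v)^2(G+\tilde G)
+v^2\big[G+\vartheta w^{\vartheta-1}(\tilde w-w)-\tilde G\big]
+\tilde v^2\big[\tilde G+\vartheta\tilde w^{\vartheta-1}(w-\tilde w)-G\big].
\]
Each bracket is at least $C_\vartheta^{-1}(\tilde G-G)^2/(G+\tilde G)$. Indeed, by homogeneity this amounts to
\[
1+\vartheta(y-1)-y^\vartheta\ge C_\vartheta^{-1}\frac{(y^\vartheta-1)^2}{y^\vartheta+1}\qquad(y>0),
\]
which follows from strict concavity and the behavior of both sides at $0$, $1$ and $\infty$. Therefore
\[
|\delta_k(vG)|\le|\tilde v-v|\,\tilde G+|v|\,|\tilde G-G|\le C\,\mathcal D_k^{1/2}(G+\tilde G)^{1/2}.
\]
By Young's inequality,
\[
\frac d{dt}\int v^2G\le C\sum_k\int|P_tb_k|^2(G+\tilde G)\le C\sum_k\int|b_k|^2\,P_t(G+\tilde G).
\]
Jensen's inequality gives $P_tG\le(P_1W)^\vartheta$. Integrate over $0<t<1$.
\end{proof}

The two lemmas give the same conclusion in their respective ranges of $p$.

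\begin{proposition}\label{prop-key}
Let $\pi_0,\dots,\pi_N$ be the differences of a chain. Let $\omega_{ki}\ge0$ be nonincreasing in $i$, and put $Y_i=\sum_k\omega_{ki}\psi_k$. Then $\sum_i\pi_ie^{-Y_i}$ has norm at most $C_r$ on $L^r$, for every $1<r<\infty$. Moreover, for real scalar functions $w_k$,
\begin{equation}\label{key-est}
\Big\|\sum_i\pi_i\,e^{-Y_i}\sum_k\omega_{ki}^{1/s'}\psi_kw_k\Big\|_p\le C_p\Big(\sum_k\|\delta_kw_k\|_p^s\Big)^{1/s}.
\end{equation}
\end{proposition}

\begin{proof}
The sequence $0,Y_N,\dots,Y_0$ is a second chain. If $\pi'_j$ are its differences, then $e^{-Y_i}=\sum_{j\in A_i}\pi'_j$ for suitable index sets $A_i$. The first assertion follows from \eqref{cons}.

\emph{The case $p<2$.} Let $b_k=\psi_k^{1/p}w_k$, so that $\psi_kw_k=\psi_k^{1/p'}b_k$. The function $|e^{it}-1|/(e^{it}-1)$ has bounded variation on the circle. By Stechkin's theorem \cite{EG} it is a multiplier on $\ell^p(\mathbb Z)$. Applying this on the orbits $x+\mathbb Zh_k$ gives $\|b_k\|_p\le C\|\delta_kw_k\|_p$.

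Let $\Delta_k=|e^{i\xi\cdot h_k}-1|^2$ and $0=t_0<\dots<t_M$. For the index $k$, take $(t_l\Delta_k)_l$ as a third chain, with differences $\pi''_{kl}$. Set $n_l=t_{l+1}^{-(p-1)/2}$ for $l<M$, and $n_M=0$. Since $p<2$,
\[
\sum_ln_l^{p'}\pi''_{kl}\le\int_0^\infty t^{-p/2}\Delta_ke^{-t\Delta_k}\,dt=C_p\psi_k .
\]
As the mesh tends to zero and $t_M\to\infty$, the sum $\sum_ln_l\pi''_{kl}$ converges boundedly to
\[
\int_0^\infty t^{-(p-1)/2}\Delta_ke^{-t\Delta_k}\,dt=C'_p\,\psi_k^{1/p'},\qquad C_p'>0 .
\]
Now put $m_{k,(i,j,l)}=\mathbf 1_{A_i}(j)\,\omega_{ki}^{1/p'}n_l$. The sum in \eqref{symb} is at most $C_p\sum_i\pi_iY_ie^{-Y_i}\le C_p$. Lemma \ref{lem-small} and a passage to the limit give \eqref{key-est}.

\emph{The case $p\ge2$.} Here $\psi_k=\delta_k^*\delta_k$. Let $J$ and $d_i$ belong to the first chain, and put
\[
B_{ki}=d_iJ\delta_kw_k,\qquad S_k=\Big(\sum_i|B_{ki}|^2\Big)^{1/2},\qquad F_i=e^{-Y_i}\sum_k\omega_{ki}^{1/2}\delta_k^*B_{ki}.
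\]
Convolutions in $x$ commute with $J$, $J^*$ and $d_i$. So the function in \eqref{key-est} is $J^*\sum_iF_i$, and $d_iF_i=F_i$. By \eqref{DB} its norm is at most $C\|(\sum_i|F_i|^2)^{1/2}\|_p$.

Fix the random variables. Let $q=(p/2)'$, and choose $\vartheta<1$ with $\vartheta q>1$. For $W\ge0$ put $W^*=\sup_ie^{-Y_i}W$. By Lemma \ref{lem-weight} and \eqref{cons},
\[
\int\sum_i|F_i|^2W^\vartheta\,dx
\le C\sum_k\|S_k\|_{L^p(dx)}^2\|(W^*)^\vartheta\|_q
\le C\sum_k\|S_k\|_{L^p(dx)}^2\|W^\vartheta\|_q .
\]
By duality, $\|\sum_i|F_i|^2\|_{L^{p/2}(dx)}\le C\sum_k\|S_k\|^2_{L^p(dx)}$. Take the norm in $L^{p/2}(\mathbb P)$, and use Minkowski's inequality and \eqref{DB}.
\end{proof}

\subsection{Finitely many bonds in the plane}
Attach to each $h_k$ a vector $\sigma_k\in\R^d\setminus\{0\}$, and define
\[
A(u)=\Big(\sum_k\|\sigma_k\cdot\delta_ku\|_p^s\Big)^{1/s},\qquad
\lambda(\xi)=\min_{|a|=1}\sum_k\big(|a\cdot\sigma_k|-\eta|\sigma_k|\big)_+^s\,\psi_k(\xi).
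\]

\begin{proposition}\label{prop-fin}
Assume that $d=2$ and $\eta=0$, or that $\eta>0$. For each $\tau>0$ there is a matrix valued multiplier $T$ such that
\begin{itemize}
\item[(i)] $\|T\|_{L^r\to L^r}\le C_r$ for $1<r<\infty$;
\item[(ii)] $|T(\xi)|\le Ce^{-\tau\lambda(\xi)/C}$;
\item[(iii)] $\|u-Tu\|_p\le C\tau^{1/s}A(u)$ for all $u\in L^p(\R^d;\R^d)$.
\end{itemize}
The constants depend only on $p$, $d$, $\eta$ and, in \textup{(i)}, on $r$.
\end{proposition}

By density it suffices to prove (iii) for $u\in L^2\cap L^p$.

\begin{proof}[Proof for $d=2$, $\eta=0$]
Choose orthonormal coordinates in the target so that no $\sigma_k$ lies on an axis. We construct a scalar multiplier for the component $u_2$. Exchanging the axes gives one for $u_1$, and $T$ is the resulting diagonal matrix.

After changing signs we have $\sigma_k=\ell_k(1,c_k)$ with $\ell_k>0$. Let $c_-=\min_kc_k$ and $c_+=\max_kc_k$. For $c\in[c_-,c_+]$ define
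\[
X(c)=\sum_k\ell_k^s(c-c_k)_+^s\,\psi_k,\qquad Y(c)=\sum_k\ell_k^s(c_k-c)_+^s\,\psi_k .
\]
These are $C^1$ in $c$, because $s>1$. Also $X(c_-)=Y(c_+)=0$, and
\begin{equation}\label{XY}
X(c)+Y(c)=\sum_k|\sigma_k\cdot(-c,1)|^s\psi_k\ge\lambda .
\end{equation}
Collect the stretches of the bonds on each side of the slope $c$:
\[
D^+(c)=\sum_k\ell_k^{s-1}(c_k-c)_+^{s-1}\psi_k\;\sigma_k\cdot\hat u,\qquad
D^-(c)=\sum_k\ell_k^{s-1}(c-c_k)_+^{s-1}\psi_k\;\sigma_k\cdot\hat u .
\]
With $v=\hat u_1+c\hat u_2$ we have $\sigma_k\cdot\hat u=\ell_k\big(v+(c_k-c)\hat u_2\big)$. Denoting $\partial_c$ by a prime, we get
\[
D^+=-\tfrac1sY'v+Y\hat u_2,\qquad D^-=\tfrac1sX'v-X\hat u_2 .
\]
Eliminating $v$ gives
\begin{equation}\label{key-id}
X'D^++Y'D^-=(X'Y-XY')\,\hat u_2 .
\end{equation}

For $t\ge0$ define
\[
T_t=\int_{c_-}^{c_+}tX'e^{-t(X+Y)}\,dc+e^{-tX(c_+)} .
\]
Then $T_0=1$. By \eqref{XY},
\[
0\le T_t\le e^{-t\lambda/2}\Big(\int_{c_-}^{c_+}tX'e^{-tX/2}\,dc+e^{-tX(c_+)/2}\Big)\le2e^{-t\lambda/2},
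\]
so $T_\tau$ satisfies (ii). Next, integrating $(Xe^{-t(X+Y)})'$ gives
\[
X(c_+)e^{-tX(c_+)}=\int_{c_-}^{c_+}\big(X'-tX(X'+Y')\big)e^{-t(X+Y)}\,dc .
\]
Substituting this into the $t$-derivative of $T_t$ yields
\[
\partial_tT_t=-t\int_{c_-}^{c_+}(X'Y-XY')\,e^{-t(X+Y)}\,dc .
\]
Together with \eqref{key-id}, this shows that
\begin{equation}\label{rep}
(1-T_\tau)\hat u_2=\int_0^\tau(I_t^++I_t^-)\,dt,
\end{equation}
where
\[
I_t^+=\int_{c_-}^{c_+}tX'e^{-t(X+Y)}D^+\,dc,\qquad I_t^-=\int_{c_-}^{c_+}tY'e^{-t(X+Y)}D^-\,dc .
\]

Take a partition $c_-=z_0\le\dots\le z_N=c_+$, and apply Proposition \ref{prop-key} with
\[
X_i=tX(z_i),\qquad\omega_{ki}=t\ell_k^s(c_k-z_i)_+^s,\qquad w_k=\sigma_k\cdot u .
\]
The two expressions in that proposition are Riemann--Stieltjes sums. As the mesh tends to zero, they converge to $T_t$ and, on the Fourier side, to $t^{1/s'}I_t^+$. This proves (i). It also shows that the inverse Fourier transform of $I_t^+$ has $L^p$ norm at most $Ct^{-1/s'}A(u)$. Reversing the order of the slopes gives the same bound for $I_t^-$. Since $\int_0^\tau t^{-1/s'}dt=s\tau^{1/s}$, (iii) follows from \eqref{rep}.
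\end{proof}

\subsection{Finitely many bonds in any dimension}\label{sec-high}
We recall \cite[Theorem 1]{BB}. If $V$ is a symmetric L\'evy measure and $g$ is even with $|g|\le1$, then the symbol
\[
\frac{\int(1-\cos\xi\cdot z)\,g(z)\,V(dz)}{\int(1-\cos\xi\cdot z)\,V(dz)}
\]
has norm at most $\max(p,p')-1$ on $L^p$. In particular this holds for $\sum_kg_k\mu_k\psi_k/\sum_k\mu_k\psi_k$ whenever $\mu_k\ge0$ and $|g_k|\le1$.

\begin{proof}[Proof of Proposition \ref{prop-fin} for $\eta>0$]
Write $\theta_k=\sigma_k/|\sigma_k|$ and $\mu_k=|\sigma_k|^s$. Partition $\Sp$ into $N$ sets $\kappa$ of diameter at most $\epsilon\le\eta/2$, where $\epsilon=\epsilon(p,d,\eta)$ will be fixed below. Pick $e_\kappa\in\kappa$, and define
\[
Y_\kappa=\sum_{\theta_k\in\kappa}\mu_k\psi_k,\qquad Q_\kappa=1-e^{-\tau Y_\kappa},\qquad
M_\kappa=\frac1{Y_\kappa}\sum_{\theta_k\in\kappa}\mu_k\psi_k\,(\theta_k-e_\kappa),
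\]
with $M_\kappa=0$ where $Y_\kappa=0$. The components of $M_\kappa$ have norm at most $C_p\epsilon$ on $L^p$.

Proposition \ref{prop-key}, with the trivial chain and $\omega_{k0}=t\mu_k$, gives
\[
\Big\|e^{-tY_\kappa}\sum_{\theta_k\in\kappa}\mu_k\psi_k\,\theta_k\cdot u\Big\|_p\le Ct^{-1/s'}A(u).
\]
Integrating over $0<t<\tau$, we obtain
\begin{equation}\label{cap}
\|Q_\kappa(e_\kappa+M_\kappa)\cdot u\|_p\le C\tau^{1/s}A(u).
\end{equation}

Call $(\kappa_1,\dots,\kappa_d)$ \emph{good} if $|\det(e_{\kappa_1},\dots,e_{\kappa_d})|\ge(\eta/2)^d$. For a good tuple let $\Pi=Q_{\kappa_1}\cdots Q_{\kappa_d}$. By Cramer's rule and \eqref{cap},
\[
\|\Pi u\|_p\le C_d\,\eta^{-d}\sum_i\|e_{\kappa_i}\cdot\Pi u\|_p\le C_{p,d}\,\eta^{-d}\big(\tau^{1/s}A(u)+\epsilon\|\Pi u\|_p\big).
\]
Fix $\epsilon$ so small that the last term can be absorbed. Then $\|\Pi u\|_p\le C\tau^{1/s}A(u)$.

Let $T$ be the product of $1-\Pi$ over all good tuples. Each factor is convolution with a measure of total variation at most $1+2^d$, and there are at most $N^d$ factors. This gives (i), and telescoping gives (iii).

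For (ii), note that $0\le T\le1$, and fix $\xi$ with $\lambda(\xi)>0$. For every unit vector $a$,
\[
\lambda(\xi)\le\sum_{|a\cdot\theta_k|>\eta}\mu_k\psi_k(\xi).
\]
So some $\kappa$ satisfies $Y_\kappa(\xi)\ge\lambda(\xi)/N$ and $|a\cdot e_\kappa|\ge\eta/2$. Choose $\kappa_1,\dots,\kappa_d$ successively in this way, each time with $a$ orthogonal to the vectors $e_{\kappa_i}$ already chosen. The resulting tuple is good, and $T(\xi)\le1-\Pi(\xi)\le d\,e^{-\tau\lambda(\xi)/N}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ineq}}
Let $K=\Lambda^\eta_\nu(R)^{s/p}$. We may assume that $K>0$ and $\cE_\nu(u)<\infty$. We claim that there is a measure $\mu$, finite on compact subsets of $\R^d\setminus\{0\}$, such that
\begin{equation}\label{mu}
\int(e^\eta_{a,\xi})^s\,d\mu\ge K\quad(|a|=1,\ |\xi|\ge R),\qquad
\int\|\theta_h\cdot\delta_hv\|_p^s\,d\mu\le\cE_\nu(v)^{s/p}\quad(v\in L^p).
\end{equation}
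For $p\le2$ take $\mu=\nu$. For $p>2$, the convex hull of the functions $(e^\eta_{a,\xi})^2$ with $|\xi|\ge R$ lies at distance $K$ from the origin in $L^{p/2}(\nu)$. The Hahn--Banach theorem gives $g$ of norm one in $L^{(p/2)'}(\nu)$ with $\int g\,(e^\eta_{a,\xi})^2d\nu\ge K$ for all these functions. Take $\mu=|g|\nu$ and use H\"older's inequality.

If $p=2$, the theorem now follows from \eqref{mu} and Plancherel's theorem. In the other cases Proposition \ref{prop-fin} is available. Fix $R'>R$ and put
\[
v=(\phi_{R'}-\phi_R)*u,\qquad\chi=\hat\phi_{2R'}-\hat\phi_{R/2}.
\]
Then $\cE_\nu(v)\le C\cE_\nu(u)$ and $\chi v=v$. The multiplier $\chi$ has norm at most $2\|\phi\|_1$ on every $L^r$, and it is supported in $\mathcal A=\{R\le|\xi|\le6R'\}$.

The set $\Sp\times\mathcal A$ is compact. So the first bound in \eqref{mu} holds on it, with $3K/4$ in place of $K$, after $\mu$ is restricted to a large compact annulus. On this annulus both integrands in \eqref{mu} are continuous in $h$, the first uniformly in $(a,\xi)\in\Sp\times\mathcal A$. Given $\epsilon>0$, we may therefore replace $\mu$ by finitely many masses $\mu_k>0$ at points $h_k$. With $\sigma_k=\mu_k^{1/s}\theta_{h_k}$, this can be done so that
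\[
\lambda\ge K/2\ \text{ on }\mathcal A,\qquad A(v)\le\cE_\nu(v)^{1/p}+\epsilon .
\]

By Proposition \ref{prop-fin}, the operator $T\chi$ has norm at most $Ce^{-\tau K/C}$ on $L^2$, and at most $C_r$ on $L^r$. Choose $r$ so that $p$ lies strictly between $2$ and $r$. By interpolation, $T\chi$ has norm at most $\frac12$ on $L^p$ when $\tau=C_0/K$ and $C_0=C_0(p,d,\eta)$ is large. Hence
\[
\|v\|_p\le2\|v-Tv\|_p\le CK^{-1/s}\big(\cE_\nu(v)^{1/p}+\epsilon\big).
\]
Let $\epsilon\to0$, and then $R'\to\infty$. \qed

\section{Compactness in $L^p_{loc}$}\label{sec-comp}

\subsection{Sufficiency: proof of Theorem \ref{thm-comp}, first part}
Let $\zeta\in C_c^\infty(\Omega)$, and extend $\zeta u$ by zero. We have $|\delta_h\zeta|\le C_\zeta\min(1,|h|)$, and $\zeta$ vanishes at any endpoint of a bond that lies outside $\Omega$. The product rule for differences therefore gives
\begin{equation}\label{loc}
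\cE_\nu(\zeta u)\le C_\zeta\big(\cE_\nu(u;\Omega)+m(\nu)\|u\|_{L^p(\Omega)}^p\big).
\end{equation}
Let $(u_n)$ be as in (a), and let $v_n=\zeta u_n$. If $(W_\eta)$ holds for an admissible $\eta$, Theorem \ref{thm-ineq} and \eqref{loc} give
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_{n\to\infty}\|v_n-\phi_R*v_n\|_p=0 .
\end{equation}
For fixed $R$ the fields $\phi_R*v_n$ are bounded in $C^1$, so their restrictions to the support of $\zeta$ are precompact in $L^p$. Thus $(v_n)$ is totally bounded in $L^p$. Since $\zeta$ is arbitrary, (a) follows. Clearly (a) implies (b).

Now let $p\ge2$, let $d$ be arbitrary, and assume $(W_0)$. The field $\delta_hv_n$ vanishes outside a set of measure at most $2|\operatorname{supp}\zeta|$. Hence $\|\theta_h\cdot\delta_hv_n\|_2\le C_\zeta\|\theta_h\cdot\delta_hv_n\|_p$. By \eqref{mu}, whose proof is valid for every $\eta\geq0$, and by Plancherel's theorem,
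\[
\Lambda^0_{\nu_n}(R)^{2/p}\,\|v_n-\phi_R*v_n\|_2^2\le C_\zeta\,\cE_{\nu_n}(v_n)^{2/p}.
\]
So \eqref{tail} holds in $L^2$, and (b) follows.

\subsection{Necessity: proof of Theorem \ref{thm-comp}, second part}\label{sec-nec}
Suppose that $(W_0)$ fails. Then there are $M<\infty$ and $n_1<n_2<\cdots$ such that $\Lambda^0_{\nu_{n_k}}(k)<M$. Fix $k$, and choose $(\beta_j,a_j,\xi_j)$ with $|\xi_j|\ge k$ for which the integral in \eqref{Lambda} is less than $M$. Fix a nonzero $\zeta\in C_c^\infty(\Omega)$. With independent phases $t_j$, uniform on $[0,2\pi]$, let
\[
U(x)=\sum_j\beta_j^{1/2}a_j\cos(\xi_j\cdot x+t_j),\qquad u=\zeta U .
\]
The summands are independent and symmetric, and $\E|U(x)|^2=\frac12$. Khintchine's inequality gives, for every $x$ and every $1\le q<\infty$,
\[
C_q^{-1}\le\E|U(x)|^q\le C_q,\qquad
\E|\theta_h\cdot\delta_hU(x)|^p\le C\Big(\sum_j\beta_j\,e^0_{a_j,\xi_j}(h)^2\Big)^{p/2}.
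\]
By the product rule, and with constants independent of $k$,
\[
\E\,\cE_{\nu_{n_k}}(u)\le C\big(M+m(\nu_{n_k})\big),\qquad\E\|u\|_{2p}^{2p}\le C,\qquad\E\|u\|_1\ge C^{-1}.
\]
The cross terms have mean zero and $\|\zeta e^{i\xi\cdot x}\|_{H^{-1}}\le C/|\xi|$. So we also have $\E\|u\|_{H^{-1}}^2\le Ck^{-2}$.

By the Paley--Zygmund inequality, $\|u\|_1\ge1/(2C)$ with a probability bounded below independently of $k$. Markov's inequality now provides a realization $u_{n_k}$ with
\[
\cE_{\nu_{n_k}}(u_{n_k})+\|u_{n_k}\|_p\le C',\qquad\|u_{n_k}\|_1\ge1/C',\qquad\|u_{n_k}\|_{H^{-1}}\le C'/k .
\]
These fields are supported in a fixed compact subset of $\Omega$. They tend to zero as distributions, but no subsequence does so in $L^1$. Setting $u_n=0$ for the remaining indices, we see that (b) fails. \qed

\subsection{Poincar\'e--Korn inequality: proof of Corollary \ref{cor-PK}}
The function $\Lambda^\eta_\nu$ is nondecreasing. Since $|e^{iNt}-1|\le N|e^{it}-1|$, it satisfies
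\begin{equation}\label{scale}
\Lambda^\eta_\nu(NR)\le N^p\Lambda^\eta_\nu(R)\qquad(N\in\mathbb N).
\end{equation}
For $u$ as in the corollary,
\[
\|\phi_R*u\|_p\le\|\phi_R\|_p\|u\|_1\le C(RD)^{d/p'}\|u\|_p .
\]
This is at most $\frac12\|u\|_p$ when $R=1/(ND)$ and $N=N(p,d)$ is large. Theorem \ref{thm-ineq} and \eqref{scale} give the inequality. The last assertion also follows from \eqref{scale}. \qed

\section{Discussions}\label{sec-disc}

The criterion is easy to check on examples. The average over $\theta\in\Sp$ of $(|a\cdot\theta|-\frac12)_+^s|e^{i\xi\cdot\theta}-1|^s$ is at least $C^{-1}\min(1,|\xi|)^s$. This is seen by Taylor expansion for small $\xi$, by the decay of the Fourier transform of surface measure for large $\xi$, and by compactness in between. So for radial kernels, using Jensen's inequality when $p>2$,
\[
\Lambda^{1/2}_\nu(R)\ge C^{-1}\int\min(1,R|h|)^p\,d\nu .
\]
When $\nu=\rho|h|^{-p}dh$, the integral is at least $R^p\int_{B_{1/R}}\rho$. The growth hypothesis of \cite{DMT} says precisely that this last quantity tends to infinity.

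Next let $p\le2$, and suppose that Korn's inequality holds uniformly on plane waves:
\[
\int|e^{i\xi\cdot h}-1|^p\,d\nu_n\le C_0\int(e^0_{a,\xi})^p\,d\nu_n\qquad\text{for all }a,\ \xi,\ n .
\]
Minkowski's inequality gives $\Lambda^\eta_{\nu_n}\ge2^{-p}\Lambda^0_{\nu_n}$ for $\eta=\frac12C_0^{-1/p}$. For such kernels, $(W_0)$ is therefore necessary and sufficient in every dimension.

The planar theorem goes beyond $(W_\eta)$ with $\eta>0$. Let $p\le2$, $b>0$ and $0<\beta<p$. Let $\nu$ be the image of $t^{-1-\beta}dt$ on $(0,1)$ under $t\mapsto(t,t^{1+b})$. Testing with $a=(0,1)$ shows that $(W_\eta)$ fails for every $\eta>0$, and that $(W_0)$ fails if $\beta<bp$. If $\beta\ge bp$, then $\int|a\cdot\theta_h|^pd\nu=\infty$ for every unit vector $a$. By compactness, the integral over the arc $t\ge\epsilon$ is large uniformly in $a$ when $\epsilon$ is small. The Fourier transform of $|a\cdot\theta_h|^p\nu$ restricted to this curved arc vanishes at infinity, again uniformly in $a$. Since $|e^{it}-1|^p\ge2^{p-1}(1-\cos t)$, condition $(W_0)$ follows. Thus local compactness in $L^p$ holds exactly when $\beta\ge bp$.

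Three questions remain open. The first is whether Theorem \ref{thm-ineq} holds with $\eta=0$ when $d\ge3$ and $p\ne2$; our proof uses the linear order of directions in the plane. The second is the endpoint $p=1$, where the martingale inequalities used here fail. The third is to find the extra condition on an anisotropic kernel and a domain that rules out concentration at a free boundary.

\end{document}
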